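\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\tO}{\tilde O}
\newcommand{\hdr}[1]{\medskip\noindent\textbf{#1:}}
\DeclareMathOperator{\tp}{top}

\title{Minor Excluded Network Families Admit Shortcuts\\ as Good as Planar Ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Low-congestion shortcuts are the standard tool for solving global problems quickly on restricted networks in the CONGEST model. Haeupler, Li and Zuzic proved that networks of diameter $D$ that exclude a fixed minor $H$ have tree-restricted shortcuts of quality $\tO(D^2)$. Ghaffari and Haeupler improved this to $O(D\log n)$. Even for planar networks, the optimal quality was only known to lie between $\Omega(D\log D/\log\log D)$ and $O(D\log D)$.

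This paper determines the optimal quality for every $H$. It is $\Theta(D)$ if $H$ is planar and $\Theta(D\log D/\log\log D)$ otherwise. In the second case, $H$ affects our bound only through an additive $O(D)$ term. We also determine the tradeoff between congestion and block parameter. For graphs of minor density $\delta$ and block parameter $\Theta(\delta)$, we show that the optimal congestion is $\Theta(\delta D\log D)$.

The shortcuts come from a simple tree contraction that can be run distributedly. It also gives a minimum spanning tree algorithm for excluded minor networks that takes $O(D\log D\log n)$ rounds.
\end{abstract}

\section{Introduction}

In the CONGEST model, minimum spanning tree (MST), minimum cut and many other optimization problems need $\tilde\Omega(\sqrt n)$ rounds on some $n$-node networks of logarithmic diameter~\cite{DHK}. Most practical networks do not look like these hard instances. The framework of \textbf{low-congestion shortcuts}~\cite{GH16} makes it possible to exploit the difference. The network is divided into connected parts, and each part is lent extra edges that bring its nodes close together, with no edge lent too often. The \textbf{quality} of such an assignment governs the running time of the resulting algorithms.

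Haeupler, Li and Zuzic~\cite{HLZ} brought excluded minor families into this framework. They proved a quality bound of $\tO(D^2)$, where $D$ is the diameter. Ghaffari and Haeupler~\cite{GH21} reduced it to $O(D\log n)$, which is the best previous bound that we know of. Two questions remained. Must the quality depend on $n$ at all? This matters most when $D$ is tiny compared to $n$, the case for which shortcuts were designed. And what is the right dependence on $D$? This was open already for planar graphs, where the bounds of~\cite{GH16} differ by a factor of $\log\log D$.

We answer both questions. The quality does not depend on $n$, and the planar \emph{lower} bound of~\cite{GH16} is attained by every excluded minor family. For large $D$, no such family is worse than the planar graphs by more than an absolute constant factor.

After an outline and the preliminaries, Section~\ref{sec:main} proves the upper and lower bounds. The distributed algorithms are in Appendix~\ref{app:dist}.

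\subsection{Outline of the Proof}

A tree-restricted shortcut uses only edges of a given spanning tree of diameter at most $d$. If it has block parameter $b$ and congestion $c$, its quality is $bd+c$. (Section~\ref{sec:defs} has the definitions.) Let $q_H(d)$ be the best quality that can be guaranteed over all $H$-minor-free graphs, all such trees and all choices of parts. Throughout, write
\[
\Lambda(d)=\frac{\log d}{\log\log d}\qquad(d\ge16).
\]

\begin{theorem}[Main Theorem]\label{thm:main}
There are absolute constants $c_1,c_2>0$, and a constant $f(H)$ for every graph $H$, such that the following holds for all $d\ge 16$. If $H$ is not planar, then
\[
c_1\,d\,\Lambda(d)\;\le\; q_H(d)\;\le\; c_2\,d\,\Lambda(d)+f(H)\,d .
\]
If $H$ is planar, then $q_H(d)\le f(H)\,d$.
\end{theorem}

The bound for planar $H$ is optimal because the quality of a shortcut is at least $d$. The lower bound for non-planar $H$ is due to~\cite{GH16}, and it holds even for shortcuts that are not tree-restricted. Taking a BFS tree therefore closes the gap for those as well.

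\begin{corollary}
For every fixed non-planar $H$, the worst-case optimal value of congestion plus dilation in $H$-minor-free graphs of diameter at most $D$ is $\Theta(D\log D/\log\log D)$. The same holds for planar graphs.
\end{corollary}

The constant $f(H)$ comes from the Graph Structure Theorem. Without that theorem we get explicit bounds in terms of the \textbf{minor density}, the largest ratio of edges to vertices in a minor.

\begin{theorem}\label{thm:density}
Graphs of minor density at most $\delta$, where $\delta\ge1$, admit tree-restricted shortcuts with block parameter $6\delta$ and congestion $30\delta d(1+\log d)$. They also admit quality $O(\delta d\Lambda(d))$. Conversely, fix an integer $x\ge1$. For all integers $\delta\ge3$ and $d\ge(56x)^2$, there are instances of minor density at most $\delta$ in which block parameter $x\delta$ forces congestion $\Omega_x(\delta d\log d)$.
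\end{theorem}

\begin{theorem}\label{thm:algo}
Fix $H$. On $H$-minor-free networks, a shortcut of quality $O(D\Lambda(D))$ can be constructed deterministically in $O(D\log^2D\log n)$ rounds. An MST can be computed with high probability in $O(D\log D\log n)$ rounds, and in $O(D\log n)$ rounds if $H$ is planar.
\end{theorem}

The upper bounds rest on one counting condition: disjoint subtrees of the spanning tree cannot intersect the parts too often. We contract the tree gradually. A part that meets few contracted pieces is finished and leaves the process. If every remaining part meets many pieces, the condition shows that a typical piece meets few parts. Such a piece can be merged with a neighbor at a small cost in congestion.

The process takes a number of phases that grows with $n$, but no single edge pays in more than a few of them. Whenever an edge pays, it becomes part of a longer contracted path, and no path is longer than $d$. Merging $L$ paths at a time leaves only $1+\log_L d$ payments per edge and multiplies the block parameter by about $L$. The choice $L\approx\sqrt{\log d}$ gives the optimal quality.

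\subsection{Related Work}

Ghaffari and Haeupler~\cite{GH16} introduced shortcuts. For planar graphs they proved an upper bound of $O(D\log D)$ and a lower bound of $\Omega(D\log D/\log\log D)$ on congestion plus dilation. Haeupler, Izumi and Zuzic defined tree-restricted shortcuts and gave a general distributed construction~\cite{HIZa}, later refined in~\cite{HHW}. They also obtained block parameter $O(\sqrt g)$ with congestion $O(\sqrt gD\log D)$ for genus $g$, and block parameter $O(w)$ with congestion $O(w\log n)$ for treewidth $w$~\cite{HIZb}. We replace the last $\log n$ by $\log D$.

The closest work is~\cite{GH21}. For minor density $\delta$ it gives block parameter $O(\delta)$, congestion $O(\delta D\log n)$, a lower bound of $\Omega(\delta D)$ on the quality, and an $\tO(\delta D)$-round MST algorithm. Its factor $\log n$ arises from serving half of the parts at a time. Running Bor\r{u}vka's algorithm on those shortcuts gives a bound of $O(D\log^2n)$ rounds for constant $\delta$, before the cost of constructing them is counted.

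We use several earlier ideas. The random sampling in Lemma~\ref{lem:sample} is that of~\cite{GH21}. Alternating between a part that meets few cells and a cell that meets few parts goes back to the cell assignment of~\cite{HLZ}. The contraction is a variant of rake and compress~\cite{MR}, with ranks as in union by rank. Projecting a vortex onto its boundary and placing star vertices in its face are familiar devices; see~\cite{JW,HLZ}.

\subsection{Preliminaries}

Logarithms are to base $2$. A vertex set is \textbf{connected} if it induces a connected subgraph, and its diameter is that of this subgraph. Two sets \textbf{touch} if they intersect or are joined by an edge. Excluding a fixed minor bounds the minor density~\cite{Mad}, and excluding a fixed planar minor bounds the treewidth~\cite{RS5}.

A nonempty multigraph embedded in a surface of Euler genus at most $h$ satisfies $V-E+F\ge2-h$. In particular, a simple one with $\nu$ vertices has at most $3(\nu+h)$ edges.

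\subsubsection{CONGEST model}

The network is a connected graph $G=(V,E)$ with $n$ nodes, which have distinct $O(\log n)$-bit identifiers. In each synchronous round, $O(\log n)$ bits may cross each edge in each direction. Edge weights have $O(\log n)$ bits, and ties are broken by identifiers. A BFS tree, whose diameter is at most $2D$, can be built in $O(D)$ rounds.

\subsubsection{Graph Structure Theorem}

In a tree decomposition, the intersection of two adjacent bags is an \textbf{adhesion set}. The \textbf{torso} of a bag is the graph it induces, with each of its adhesion sets completed to a clique.

\begin{definition}
A graph is \textbf{$h$-almost-embeddable} if deleting at most $h$ vertices, the \textbf{apices}, leaves a graph $G_0\cup G_1\cup\dots\cup G_p$ with $p\le h$ and the following properties.
\begin{enumerate}
\item $G_0$ is embedded in a surface of Euler genus at most $h$.
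\item The \textbf{vortices} $G_1,\dots,G_p$ are pairwise disjoint. Each $G_i$ meets $G_0$ exactly in the vertices of a cycle $\Omega_i$ that bounds a disc face. These are the \textbf{boundary vertices}.
\item Each vertex $v$ of $G_i$ has an \textbf{arc} $A(v)$, a nonempty set of consecutive vertices of $\Omega_i$, with $v\in A(v)$ if $v$ lies on $\Omega_i$. Vertices adjacent in $G_i$ have intersecting arcs. Each boundary vertex lies in at most $h$ arcs.
\end{enumerate}
\end{definition}

\begin{theorem}[Robertson and Seymour~\cite{RS16}]\label{thm:gst}
For every $H$ there is an $h\ge1$ such that every $H$-minor-free graph has a tree decomposition whose adhesion sets have size at most $h$ and whose torsos are subgraphs of $h$-almost-embeddable graphs.
\end{theorem}

The usual statement does not require the edges of the cycles $\Omega_i$. They can be added, since we allow subgraphs. Conversely, the $h$-almost-embeddable graphs exclude a fixed complete minor~\cite{JW}. Together with~\cite{Mad} this gives the following.

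\begin{fact}\label{fact:kappa}
For every $h$ there is an integer $\kappa$ such that every nonempty minor of an $h$-almost-embeddable graph has a vertex of degree at most $\kappa$.
\end{fact}

\subsubsection{Tree-restricted Shortcuts}\label{sec:defs}

An \textbf{instance} consists of a connected graph $G$, a spanning tree $T$ of diameter at most $d$, and a family $\cP$ of pairwise disjoint connected vertex sets, the \textbf{parts}.

\begin{definition}[\cite{HIZa,HLZ}]
A \textbf{tree-restricted shortcut} assigns a set $H_P\subseteq E(T)$ to each part $P$. It has \textbf{congestion} $c$ if every edge lies in at most $c$ of these sets. The \textbf{blocks} of $P$ are the components of $(V,H_P)$ that contain a vertex of $P$. The shortcut has \textbf{block parameter} $b$ if every part has at most $b$ blocks. Its \textbf{quality} is then $bd+c$. A family of graphs \textbf{admits} given parameters if all instances on its graphs have such a shortcut.
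\end{definition}

After edges outside the blocks are discarded, $G[P]+H_P$ has diameter less than $b(d+1)$. The largest such diameter is the \textbf{dilation}, so congestion plus dilation is at most twice the quality.

\section{Shortcuts in Excluded Minor Graphs}\label{sec:main}

We prove a more detailed statement that describes the whole tradeoff.

\begin{theorem}[Main Theorem, Extended Version]\label{thm:ext}
For every $H$ there is an $a=a(H)\ge1$ such that, for every integer $L\ge2$, the $H$-minor-free graphs admit tree-restricted shortcuts with
\[
b=(L+1)\,a\qquad\text{and}\qquad c=6\,(116d+a)\,(1+\log_Ld).
\]
If $H$ is planar, the term $116d$ can be omitted. If $H$ is not planar, then for all $b\ge4a^2$ and $d\ge\max(a,16)$ the worst-case optimal congestion at block parameter $b$ is $\Theta\bigl(d\,(1+\log d/\log b)\bigr)$, with absolute constants.
\end{theorem}

\subsection{Two Parts of the Proof}

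The two halves of the upper bound are linked by the following condition.

\begin{definition}
For families $\cC$ and $\cR$ of vertex sets, let $I(\cC,\cR)$ be the number of pairs $(C,P)\in\cC\times\cR$ with $C\cap P\neq\emptyset$. An instance is \textbf{$(\alpha,\beta)$-sparse} if
\[
I(\cC,\cR)\le\alpha|\cC|+\beta|\cR|
\]
for every family $\cC$ of vertex-disjoint subtrees of $T$ and every $\cR\subseteq\cP$.
\end{definition}

\hdr{Contraction Part} Sparsity alone yields good shortcuts. This is proved in Section~\ref{sec:contract}.

\begin{theorem}[Shortcuts in Sparse Instances]\label{thm:sparse}
Let $\alpha,\beta\ge1$ and let $L\ge2$ be an integer. Every $(\alpha,\beta)$-sparse instance has a tree-restricted shortcut with block parameter $(L+1)\beta$ and congestion $6\alpha(1+\log_Ld)$.
\end{theorem}

\hdr{Sparsity Part} Excluding a minor forces sparsity. This is proved in Section~\ref{sec:sparsity}.

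\begin{theorem}[Sparsity of Excluded Minor Graphs]\label{thm:sparsity}
Every instance on a graph $G$ is
\begin{enumerate}
\item[(a)] $(5\delta d,\,2\delta)$-sparse if $G$ has minor density at most $\delta$, where $\delta\ge1$;
\item[(b)] $(2w+1,\,2w+1)$-sparse if $G$ has treewidth at most $w$;
\item[(c)] $(116d+a,\,a)$-sparse, for some $a=a(H)$, if $G$ is $H$-minor-free.
\end{enumerate}
\end{theorem}

\hdr{Putting Them Together} The lower bounds used here are those of Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\begin{proof}[Proof of Theorems~\ref{thm:ext}, \ref{thm:main} and~\ref{thm:density}]
The parameters in Theorem~\ref{thm:ext} follow from Theorem~\ref{thm:sparse} and Theorem~\ref{thm:sparsity}(c), or (b) when $H$ is planar. Given $b\ge4a^2$, take $L=\lfloor\sqrt b\rfloor$. Then $(L+1)a\le b$ and $\log L\ge\frac14\log b$, which gives the claimed congestion. Theorem~\ref{thm:lower}(a) matches it, since planar graphs have no non-planar minor.

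For Theorem~\ref{thm:main}, take $L=\lceil\sqrt{\log d}\,\rceil$, so that $\log_Ld\le2\Lambda(d)$. The quality is
\[
O(d\Lambda(d))+O(a\,d\sqrt{\log d}),
\]
with absolute constants. As $\sqrt{\log d}=o(\Lambda(d))$, we have $a\sqrt{\log d}\le\Lambda(d)+a'$ for a constant $a'$ depending only on $a$. This gives the upper bound. For planar $H$, take $L=2$. The lower bound is Theorem~\ref{thm:lower}(a) with $b=\lceil\Lambda(d)\rceil$.

Theorem~\ref{thm:density} follows from Theorem~\ref{thm:sparsity}(a) with the same two choices of $L$, and from Theorem~\ref{thm:lower}(b).
\end{proof}

Sparsity is also necessary, so Theorem~\ref{thm:sparse} is close to optimal on every single instance.

\begin{observation}\label{obs:converse}
An instance that has a shortcut with block parameter $b$ and congestion $c$ is $(c,b)$-sparse.
\end{observation}

\begin{proof}
Root $T$, and let $X$ consist of the parent edges of the highest vertices of the subtrees in $\cC$. These subtrees lie in different components of $T-X$. Deleting $X$ cuts the blocks of $P$ into at most $b+|H_P\cap X|$ pieces, so $P$ meets at most that many of the subtrees. Summing over $\cR$ gives $I(\cC,\cR)\le b|\cR|+c|X|$, and $|X|\le|\cC|$.
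\end{proof}

\subsection{Shortcuts in Sparse Instances}\label{sec:contract}

This section proves Theorem~\ref{thm:sparse}. Root $T$ at any vertex. Its depth is at most $d$.

\hdr{Hubs, Cells and Links} We maintain a set of \textbf{hubs} that includes the root. We also maintain a partition of $V$ into subtrees of $T$ called \textbf{cells}, one cell $C_x\ni x$ for each hub $x$. The \textbf{link} of a non-root hub is the path in $T$ from it up to the nearest hub above it, its \textbf{parent}. This parent relation defines the \textbf{hub tree}. Each link has an integer \textbf{rank}. Each part is \textbf{active} or \textbf{retired}. At the start, every vertex is a hub, all ranks are $0$, all parts are active, and all sets $H_P$ are empty.

\hdr{Moves} A move has a nonempty set $Y$ of non-root hubs, a \textbf{target} hub $z\notin Y$, and a \textbf{route}, which is a path in $T$ through $Y$ and $z$. Write $C_Y=\bigcup_{y\in Y}C_y$. The \textbf{load} of the move is the number of active parts that meet $C_Y$. To perform the move, we add the route to $H_P$ for each of these parts, merge $C_Y$ into $C_z$, and remove $Y$ from the set of hubs. There are three kinds of moves.
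\begin{itemize}
\item \textbf{Rake.} Here $Y=\{y\}$ for a hub $y$ with no children. The target is the parent of $y$, and the route is the link of $y$. This link disappears.
\item \textbf{Absorb.} Here $Y=\{y\}$ for a hub $y$ with exactly one child, where the two links at $y$ have different ranks. The route is the link of smaller rank, and the target is its other end. The two links join into one, which takes the larger rank.
\item \textbf{Fold.} Let $y_1,\dots,y_L$ be hubs such that $y_{i+1}$ is the only child of $y_i$ for $i<L$, and such that their $L$ links all have the same rank $r$. Here $Y=\{y_1,\dots,y_{L-1}\}$, the target is $y_L$, and the route is the path from $y_1$ to $y_L$. The $L$ links join into one of rank $r+1$.
\end{itemize}

\begin{lemma}\label{lem:inv}
The following hold after any sequence of moves and retirements.
\begin{enumerate}
\item[(i)] The links are edge-disjoint, and contracting the cells of $T$ gives the hub tree.
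\item[(ii)] If $P$ is active, every vertex of $P\cap C_x$ is connected to $x$ in $(V,H_P)$. Hence $P$ has at most as many blocks as there are cells that it meets.
\item[(iii)] A link of rank $r$ has at least $L^r$ edges, and each of them has been on at most $r$ routes.
\item[(iv)] Every edge has been on at most $1+\log_Ld$ routes.
\end{enumerate}
\end{lemma}

\begin{proof}
All four hold at the start. In each move, $Y$ and $Y\cup\{z\}$ are connected in the hub tree. So $C_Y$ and $C_Y\cup C_z$ are subtrees of $T$, and the move contracts $Y\cup\{z\}$ to $z$ in the hub tree. Links are only deleted or concatenated. This gives (i).

For (ii), a vertex of $P\cap C_y$ with $y\in Y$ is already connected to $y$, and $P$ receives the route, which joins $y$ to $z$.

For (iii), an absorb routes only over a link whose rank is below the new rank, and the new link contains an old link of the new rank. A fold multiplies the length bound by $L$, raises the rank by one, and uses each edge at most once.

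By (iii), every rank is at most $\log_Ld$. An edge leaves the links only by a rake, which uses it one last time. This gives (iv).
\end{proof}

\begin{lemma}\label{lem:moves}
Suppose there are $N\ge2$ hubs and $k$ active parts. Then there are $g\ge N/(2L)$ moves, any subset of which can be performed together without changing one another's loads or routes. In an $(\alpha,\beta)$-sparse instance their loads sum to at most $\alpha g+\beta k$.
\end{lemma}

\begin{proof}
Call a non-root hub a leaf, unary or branching if it has zero, one or more children, respectively. If there are $\lambda$ leaves, there are at most $\lambda-1$ branching hubs. A \textbf{chain} is a maximal path of unary hubs in the hub tree. Each chain lies directly above its own leaf or branching hub, so there are at most $2\lambda-1$ chains. Cut each chain, from the top, into \textbf{windows} of $L$ consecutive hubs, with at most $L-1$ hubs left over. If there are $\omega$ windows, then
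\[
N\le 1+\lambda+(\lambda-1)+L\omega+(2\lambda-1)(L-1)\le2L(\lambda+\omega).
\]

Each leaf gives a rake. Each window $y_1,\dots,y_L$ also gives a move. If the links of its hubs all have the same rank, it gives a fold. Otherwise the links of $y_i$ and $y_{i+1}$ differ in rank for some $i<L$, and it gives an absorb at $y_i$. Take these $g=\lambda+\omega$ moves.

Say that a move \emph{owns} the link of its leaf, or the links of the hubs in its window. No link has two owners. A move owns every link at a hub that it removes, and it owns a link at its target. So no hub removed by one move is removed by, or is the target of, another. The moves therefore do not interfere. Their sets $C_Y$ are $g$ disjoint subtrees of $T$, and sparsity bounds the sum of the loads.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Repeat the following phase.
\begin{enumerate}
\item Retire every active part that has at most $(L+1)\beta$ blocks. Stop if no active part remains.
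\item Among the moves of Lemma~\ref{lem:moves}, perform all those of load at most $6\alpha$.
\end{enumerate}
The set $H_P$ of a retired part never changes, so the block parameter is as claimed. The congestion bound follows from Lemma~\ref{lem:inv}(iv). It remains to show that the process stops.

Suppose that $k\ge1$ parts are active after Step~1 and that there are $N$ hubs. By Lemma~\ref{lem:inv}(ii), each active part meets more than $(L+1)\beta$ cells. In particular $N\ge2$. Sparsity, applied to the cells, gives $(L+1)\beta k\le\alpha N+\beta k$. Hence
\[
\beta k\le\alpha N/L\le2\alpha g.
\]
The loads thus sum to at most $3\alpha g$, and at least half of them are at most $6\alpha$. Step~2 removes at least $g/2\ge N/(4L)$ hubs, so the process stops within $O(L\log n)$ phases.
\end{proof}

\subsection{Sparsity of Excluded Minor Graphs}\label{sec:sparsity}

This section proves Theorem~\ref{thm:sparsity}. We refer to the members of $\cC$ as cells, and write $N=|\cC|$ and $k=|\cR|$.

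\subsubsection{Warm-up: Minor Density and Treewidth}

The first lemma restates the sampling argument of~\cite{GH21}.

\begin{lemma}\label{lem:sample}
If $G$ has minor density at most $\delta$, then $I(\cC,\cR)\le(4\delta d+1)N+2\delta k$.
\end{lemma}

\begin{proof}
Choose a root in each cell. At most $N$ intersecting pairs $(C,P)$ have the root of $C$ in $P$. For every other intersecting pair, fix a shortest path in $C$ from the root to $P$. At most $d$ other parts meet this path.

Sample each part of $\cR$ independently with probability $1/(2d)$. Call the pair \emph{good} if $P$ is sampled and none of those other parts is. This has probability at least $1/(4d)$.

Delete the sampled parts from each cell and keep only the component that contains the root, if the root survives. These components and the sampled parts are disjoint and connected. They form a minor of $G$ in which each good pair gives a different edge. Taking expectations,
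\[
\frac{I(\cC,\cR)-N}{4d}\le\delta\Bigl(N+\frac k{2d}\Bigr).\qedhere
\]
\end{proof}

This proves (a). For (b), take a tree decomposition of width $w$, and replace each bag by the set of cells and parts that meet it. Cells and parts are connected, so the result is a tree decomposition of the bipartite intersection graph of $\cC$ and $\cR$. Its bags have size at most $2(w+1)$. That graph therefore has at most $(2w+1)(N+k)$ edges.

\subsubsection{Almost Embeddable Graphs}

Part (a) already determines the order of $q_H(d)$ for fixed $H$. The purpose of (c) is to make the coefficient of $d$ independent of $H$. For this, vortices must cost an additive term and not a factor. The idea is to color the cells so that cells of one color never overlap in a vortex. Treating the colors separately multiplies the term in $k$, but not the term in $N$.

\begin{lemma}\label{lem:ae}
For every $h\ge1$ there is an $a_0$ with the following property. In an $h$-almost-embeddable graph, let $\cC$ be a family of $N$ disjoint connected sets of diameter at most $d$, and let $\cR$ be a family of $k$ disjoint connected sets. Then at most $(116d+a_0)N+a_0k$ pairs in $\cC\times\cR$ touch.
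\end{lemma}

\begin{proof}
At most $h$ cells and $h$ parts contain an apex, and they are in at most $h(N+k)$ pairs. Discard them, and delete the apices.

\hdr{Shadows} Set $A(v)=\{v\}$ for each vertex $v$ in no vortex. The \textbf{shadow} of a set $Z$ is $\hat Z=\bigcup_{v\in Z}A(v)$. Each $A(v)$ is connected in $G_0$, and $A(u)$ touches $A(v)$ in $G_0$ whenever $uv$ is an edge. So connected sets have connected shadows in $G_0$, and touching sets have touching shadows. Within a family of disjoint sets, a boundary vertex lies in at most $h$ shadows, and any other vertex lies in at most one.

Say that two disjoint sets \textbf{conflict} if their shadows intersect. Join every two vertices of a vortex whose arcs intersect. The resulting graph is still $h$-almost-embeddable, and conflicting sets are adjacent in it. So the conflict graph of $\cC$, and that of $\cR$, is a minor of it. By Fact~\ref{fact:kappa}, we can order the parts so that each conflicts with at most $\kappa$ earlier parts. We can also color the cells with $\kappa+1$ colors so that cells of the same color do not conflict.

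Put $\mu=d+1+h+\kappa$. We will show that a color class of $N'$ cells is in at most
\begin{equation}\label{eq:class}
116\mu N'+(h+6)k
\end{equation}
touching pairs. Summing over the colors then proves the lemma. The bound is trivial if $N'\le h$. So fix a class with $N'>h$, and ignore all other cells. The shadows of the cells are now disjoint.

\hdr{Runs} List, in cyclic order, the vertices of $\Omega_i$ that lie in shadows of cells. A \textbf{run} is a maximal group of cyclically consecutive entries belonging to the same cell. We claim that there are at most $7N'$ runs in all.

Draw a new vertex in each vortex face, and join it to one vertex of each run of that face. Contract the shadow of each cell to a point, and delete the rest of $G_0$. This gives an embedded bipartite multigraph with at most $N'+h$ vertices and one edge per run. Delete the new vertices of degree one, which loses at most $h$ edges, and then all isolated vertices. Around each remaining new vertex, consecutive edges lead to different cells. So every facial walk has length at least $4$. Euler's inequality leaves at most $2(N'+h)+2h$ edges. The number of runs is thus at most $2N'+5h\le7N'$.

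\hdr{Splitting the Cells} Return to $G_0$. For each run, draw a \textbf{center} in the vortex face and join it to all vertices of the run. Different runs occupy disjoint stretches of the cycle, so the resulting graph $\hat G$ is embedded in the same surface.

If a cell has no run, it contains no vortex vertex and equals its shadow. Take a BFS tree of it from any root. If a cell $C$ has runs, take a BFS forest of the subgraph of $\hat G$ induced by $\hat C$ and its centers, with the centers as roots. All boundary vertices of $\hat C$ have depth exactly $1$. Every other vertex of $\hat C$ belongs to $C$ and reaches a boundary vertex along at most $d$ edges of $G_0[C]$. To see this, follow a shortest path in $C$ toward a vortex vertex, and stop at the first vortex vertex on it.

Altogether we have at most $8N'$ disjoint rooted trees in $\hat G$, which cover the shadows of the cells. No root is a boundary vertex. A path down from a root has at most $d+2$ vertices, and \emph{at most one} of them is a boundary vertex.

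\hdr{Sampling} Let $I'$ count the pairs $(F,P)$ in which $F$ is one of these trees and touches $\hat P$ in $\hat G$. Then $I'$ is at least the number of touching pairs of a cell and a part. At most $8N'$ of the pairs $(F,P)$ have the root of $F$ in $\hat P$. For each other pair, fix a path down from the root of $F$ that avoids $\hat P$ and ends at a neighbor of $\hat P$. The \emph{obstacles} of the pair are the parts whose shadows meet this path, together with the earlier parts that conflict with $P$. There are at most $(d+1+h)+\kappa=\mu$ obstacles.

Sample each part independently with probability $1/(2\mu)$. \emph{Keep} a sampled part if no earlier part that conflicts with it is sampled. Kept parts have disjoint shadows. Delete these shadows from each tree, and retain the component of the root. The retained components and the kept shadows form a minor of $\hat G$. With probability at least $1/(4\mu)$, the part $P$ is sampled and no obstacle of $(F,P)$ is. In that case the pair gives an edge of the minor. The minor has Euler genus at most $h$, so
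\[
\frac{I'-8N'}{4\mu}\le3\Bigl(8N'+\frac k{2\mu}+h\Bigr)\le27N'+\frac{3k}{2\mu}.
\]
Hence $I'\le116\mu N'+6k$, which proves~\eqref{eq:class}.
\end{proof}

\subsubsection{Wrapping Up: Clique Sums}

Fix a rooted tree decomposition of $G$. The bags that meet a connected set $Z$ form a subtree. Let $\tp(Z)$ be the highest of them, and let $Z^\circ=Z\cap\tp(Z)$.

\begin{lemma}\label{lem:top}
Let $Z$ and $Z'$ be connected sets.
\begin{enumerate}
\item[(i)] In the torso of $\tp(Z)$, the set $Z^\circ$ is connected, and its diameter is at most that of $Z$.
\item[(ii)] If $Z$ and $Z'$ touch and have the same top, then $Z^\circ$ and $Z'^\circ$ touch in its torso.
\item[(iii)] If they touch and have different tops, then one of them meets the adhesion set between the top of the other and its parent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=\tp(Z)$. The neighborhood of each component of $G-B$ lies in an adhesion set of $B$, so it is a clique of the torso. Every excursion of a path out of $B$ can therefore be replaced by a torso edge. This proves (i). If $Z$ and $Z'$ touch at a vertex or edge not contained in $B$, then both meet the neighborhood of the same component of $G-B$. This proves (ii).

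For (iii), the two sets meet a common bag, so one top, say $\tp(Z')$, is a proper ancestor of the other. Then $Z'$ meets both $\tp(Z)$ and its parent. Being connected, it meets their intersection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparsity}(c)]
Root the decomposition of Theorem~\ref{thm:gst}. An adhesion set meets at most $h$ cells and at most $h$ parts. By Lemma~\ref{lem:top}(iii), at most $h(N+k)$ intersecting pairs have different tops. For each bag, apply Lemma~\ref{lem:ae} to the sets $C^\circ$ and $P^\circ$ of the cells and parts whose top is that bag. Lemma~\ref{lem:top}(i) and (ii) show that this counts all remaining pairs. Every cell and part has just one top, so the claim holds with $a=a_0+h$.
\end{proof}

\subsection{Lower Bounds}\label{sec:lower}

Part (a) below is a tradeoff form, for tree-restricted shortcuts, of the planar lower bound of~\cite{GH16}. Part (b) strengthens the bound $\Omega(\delta d)$ of~\cite{GH21} for tree-restricted shortcuts.

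\begin{theorem}\label{thm:lower}
Let $d\ge16$. The following hold with absolute constants.
\begin{enumerate}
\item[(a)] For every integer $b\ge1$, there is a planar instance in which block parameter $b$ forces congestion $\Omega\bigl(d\,(1+\log d/\log2b)\bigr)$.
\item[(b)] For all integers $\delta\ge3$ and $x\ge1$ with $d\ge(56x)^2$, there is an instance of minor density at most $\delta$ in which block parameter $x\delta$ forces congestion $\Omega\bigl(\frac\delta x\cdot\frac{d\log d}{\log2x}\bigr)$.
\end{enumerate}
\end{theorem}

\hdr{The Construction} Let $s,m\ge1$ and $M\ge2$ be integers with $W:=M^m\le d/4$, and put $\ell=\lfloor d/8\rfloor$. Take $s$ paths, the \textbf{spines}. Spine $j$ has vertices $(j,0),\dots,(j,W)$. Join $(1,0)$ to $(j,0)$ for every $j>1$.

For $1\le i\le m$, an \textbf{interval of level $i$} is an interval of $[0,W]$ between consecutive multiples of $M^i$. Its \textbf{marks} are the $M+1$ multiples of $M^{i-1}$ that it contains. For each interval, add $s$ new grids with $\ell$ rows and $s(M+1)$ columns. In each grid, index the columns by the spine vertices $(j,y)$ with $y$ a mark, in order of $y$. Attach the top vertex of each column to its spine vertex by an edge.

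The tree $T$ consists of all edges except the horizontal grid edges. Its diameter is at most $2(1+W+\ell)\le d$. The parts are the rows of the grids.

\begin{lemma}\label{lem:cong}
Block parameter at most $sM/2$ forces congestion at least $ms\ell/2$.
\end{lemma}

\begin{proof}
Let $P$ be a row for an interval of level $i$. The marks cut out $sM$ spine segments, each with $M^{i-1}$ edges. Associate with each segment the vertex of $P$ in the column attached to its end farther from $0$. The path in $T$ between the vertices associated with two segments contains one of those segments entirely. So segments that are not contained in $H_P$ give different blocks.

It follows that $H_P$ contains at least $sM/2$ whole segments, and hence at least $sM^i/2$ spine edges. There are $s\ell W/M^i$ rows at level $i$. Over all levels, the $sW$ spine edges are therefore used at least $ms^2\ell W/2$ times.
\end{proof}

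\begin{lemma}\label{lem:dens}
The graph has minor density at most $7s\sqrt M$. It is planar if $s=1$.
\end{lemma}

\begin{proof}
The intervals form a tree under inclusion. Give each interval the bag consisting of its grids and the spine vertices at its marks. This is a tree decomposition. The adhesion set between an interval and its parent consists of the $2s$ spine vertices at the two ends of the interval.

A torso consists of $s$ disjoint grids, $s^2(M+1)$ attaching edges, and edges inside $M+1$ sets of $2s$ spine vertices. There is one such set for each pair of consecutive marks, and one for the two ends. If $s=1$, the torso is a subgraph of a grid together with an edge between two outer corners. It is then planar, and gluing planar graphs along edges preserves planarity.

In general, a torso becomes planar after deleting $t\le3s^2(M+1)\le\frac92s^2M$ edges. Consider a minor of the torso with $\nu$ vertices. The deletion splits its branch sets into at most $\nu+t$ connected pieces, so the minor has at most $3(\nu+t)+t$ edges. It also has at most $\nu^2/2$ edges. Its density is therefore at most
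\[
\min\{3+4t/\nu,\ \nu/2\}\le3+\sqrt{2t}\le3+3s\sqrt M.
\]

Now apply Lemma~\ref{lem:top} to the branch sets of a minor of the whole graph. Branch sets with the same top form a minor of a torso. The other edges number at most $2s$ per branch set. So the density is at most $2s+3+3s\sqrt M\le7s\sqrt M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) Take $s=1$, $M=2b$ and $m=\lfloor\log_M(d/4)\rfloor$. If $m\ge1$, the two lemmas give a planar instance that forces congestion $m\ell/2$.

If $m=0$, use instead a grid with $\ell$ rows and $2b$ columns, and a root joined to the top of every column. Again $T$ omits the horizontal edges, and the parts are the rows. A row with at most $b$ blocks uses at least $b$ of the $2b$ root edges, so the congestion is at least $\ell/2$. In both cases the congestion is at least $\max(1,m)\,\ell/2$, as required.

(b) Take $M=(28x)^2$, $s=\lfloor\delta/(196x)\rfloor$ and $m=\lfloor\log_M(d/4)\rfloor$. Then $m\ge1$ and $m=\Omega(\log d/\log2x)$. If $s\ge1$, then $s\ge\delta/(392x)$. Hence $7s\sqrt M\le\delta$ and $sM/2\ge x\delta$, and the two lemmas give the claim. If $s=0$, then $\delta/x<196$. In this case apply (a) with $b=x\delta<196x^2$, noting that planar graphs have minor density below $3$.
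\end{proof}

\subsection{Conclusion and Open Problems}

Theorems~\ref{thm:main} and~\ref{thm:ext} settle the order of the optimal quality for every fixed excluded minor. For a non-planar one, they also settle the tradeoff behind it.

We have not determined the optimal quality when the minor density $\delta$ grows with $d$. For $\delta\ge3$ and large $d$, Theorem~\ref{thm:lower}(a), and (b) with $x=\lceil\sqrt{\Lambda(d)}\,\rceil$, give the lower bound
\[
\Omega\bigl(d\Lambda(d)+\delta d\sqrt{\Lambda(d)}\bigr).
\]
The upper bound $O(\delta d\Lambda(d))$ of Theorem~\ref{thm:density} is within a factor $\sqrt{\Lambda(d)}$ of this. It is not tight in general: by Theorem~\ref{thm:main}, the factor $\delta$ disappears once $d$ is large enough in terms of $\delta$. Is the lower bound the truth for all $\delta$ and $d$? We also do not know whether the running times in Theorem~\ref{thm:algo} are optimal.

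\appendix
\section{Distributed Algorithms}\label{app:dist}

This appendix proves Theorem~\ref{thm:algo}. The nodes know $n,d,\alpha,\beta,L$, their neighbors in the rooted tree $T$, and the identifier of their own part. The algorithms compute no embedding or decomposition.

\subsection{Constructing the Shortcuts}

The endpoints of each tree edge store which parts have received it, whether it lies on a link, and the rank of that link. Each hub $x$ stores the list $Z_x$ of active parts that meet $C_x$. The cells themselves are not stored. Every edge of $H_P$ lies in a block of $P$, and by Lemma~\ref{lem:inv}(ii) so does every hub $x$ with $P\in Z_x$.

\hdr{Communicating within Parts} We use the routing lemma of~\cite{HIZa}. It states that, for a family of subtrees of $T$ using each edge at most $c$ times, a broadcast or convergecast on all of them takes $O(c+d)$ rounds deterministically. Apply it to the blocks, and add one exchange across the edges inside parts. This simulates one step of communication between adjacent blocks of every part.

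As in~\cite{HIZa}, $O(b)$ such steps identify the parts with at most $b$ blocks. The blocks flood their smallest identifier for $b$ steps. Each block that keeps its own identifier grows a BFS tree of depth at most $b$ among the blocks that adopted it. It accepts if the tree has at most $b$ blocks and no adjacent block outside it. An accepted part can use this tree to compute a minimum, or to send a message to all nodes of its blocks. All of this takes $O(b(c+d))$ rounds.

\hdr{Performing Moves} One pass down $T$ numbers the hubs along each chain and so finds the windows. The links owned by a move form a path of length at most $d$, and these paths are edge-disjoint. So all moves of Lemma~\ref{lem:moves} can be chosen in $O(d)$ rounds.

Let $A$ be the load threshold. Merge the sorted lists $Z_y$, for $y\in Y$, along the route toward the target, keeping only the $\lfloor A\rfloor+1$ smallest distinct identifiers. With pipelining this takes $O(A+d)$ rounds. If at most $A$ identifiers arrive, the target adds them to its own list and sends them back along the route. The hubs and ranks are then updated in $O(d)$ rounds.

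There are $O(L\log n)$ phases, which gives the following.

\begin{lemma}\label{lem:construct}
The shortcut of Theorem~\ref{thm:sparse} can be constructed deterministically in
\[
O\bigl(L^2\beta\,(\alpha(1+\log_Ld)+d)\log n\bigr)\ \text{rounds}.
\]
\end{lemma}

By Observation~\ref{obs:converse}, this applies to any instance that has a shortcut with known parameters $b,c\ge1$. With $L=2$ it finds block parameter $3b$ and congestion $O(c\,(1+\log d))$. The construction of~\cite{HIZa} guarantees congestion $O(c\log|\cP|)$ at the same block parameter.

\subsection{Minimum Spanning Tree}

Merging two parts preserves Lemma~\ref{lem:inv} if the merged part receives the union of their shortcut edges. It does not increase congestion. So a single contraction can serve all phases of Bor\r{u}vka's algorithm.

\begin{lemma}\label{lem:mst}
Suppose that $G$ and $T$ form an $(\alpha,\beta)$-sparse instance with every family of parts, where $\alpha,\beta\ge1$. Then an MST can be computed with high probability in $O\bigl(\beta(\alpha\log d+\alpha+d)\log n\bigr)$ rounds.
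\end{lemma}

\begin{proof}
Take $L=2$. The parts are the current MST fragments, initially single vertices, and they never retire. Call a part \emph{small} if it has at most $4\beta$ blocks. While there are at least two parts, repeat the following phase.
\begin{enumerate}
\item Each small part finds its lightest outgoing edge and flips a fair coin. On tails, it joins the part across that edge, unless that part is also small and has tails. A joining part announces its new identifier in its blocks, where all lists are updated.
\item Among the moves of Lemma~\ref{lem:moves}, perform those of load at most $10\alpha$.
\end{enumerate}
Every chosen edge is an MST edge, and a part that is joined keeps its identifier in that phase. The congestion never exceeds $c=10\alpha(1+\log d)$, so a phase takes $O(\beta(c+d))$ rounds.

Suppose a phase starts with $k\ge2$ parts and $N$ hubs. Neither number ever increases. If at least half of the parts are small, each of these joins another part with probability at least $1/4$. The expected number of parts afterwards is then at most $7k/8$.

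Otherwise more than $k/2$ parts each meet more than $4\beta$ cells, and in particular $N\ge2$. Sparsity gives $2\beta k\le\alpha N+\beta k$, so $\beta k\le\alpha N\le4\alpha g$. The loads in Step~2 sum to at most $5\alpha g$, and at least half of the moves are performed. At most $N-g/2\le7N/8$ hubs remain.

Let $\Phi=kN$ while $k\ge2$, and $\Phi=0$ afterwards. Initially $\Phi=n^2$, and each phase multiplies its expectation by at most $7/8$. By Markov's inequality, $O(\log n)$ phases suffice with high probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Let $T$ be a BFS tree, so $d\le2D$. By Theorem~\ref{thm:sparsity}(a) we may take $\alpha=O(d)$ and $\beta=O(1)$. If $H$ is planar, Theorem~\ref{thm:sparsity}(b) allows $\alpha=O(1)$ as well. Apply Lemma~\ref{lem:construct} with $L=\max\{2,\lceil\sqrt{\log d}\,\rceil\}$, and Lemma~\ref{lem:mst}.
\end{proof}

\end{document}
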